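\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\bG}{\mathbf G}
\newcommand{\bC}{\mathbf C}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
\newcommand{\bT}{\mathbf T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\AAA}{\mathsf A}
\newcommand{\SSS}{\mathsf S}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\IBr}{\operatorname{IBr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\nor}{\trianglelefteq}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

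\title{Blocks with One $p$-Rational Height Zero Character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Navarro, Tiep and Vallejo conjectured that if $p$ is odd and a $p$-block has
exactly one $p$-rational character of height zero, then its Brauer correspondent
has only one simple module. They proved this for principal blocks. For $p\ge5$
we prove it for all blocks of all finite groups, and we show that every block has
a $p$-rational character of height zero.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be a $p$-block of a finite group $G$ with defect group $D$, and let $b$
be its Brauer correspondent in $N_G(D)$. The number $l(b)$ of simple modules of
$b$ is a local invariant, and one would like to know what the character table of
$G$ says about it. For $p$ odd and $B$ principal, Navarro, Tiep and Vallejo
\cite[Theorem A]{NTV} showed that $l(b)=1$ precisely when $B$ has a single
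$p$-rational irreducible character of height zero. One of the two implications
fails for general blocks. They conjectured that the other, which takes up most of
their paper, holds for every block \cite[Conjecture B]{NTV}. Our main result
confirms this for $p\ge5$.

\begin{thmA}
Let $p\ge5$ be a prime, let $B$ be a $p$-block of a finite group, and let $b$ be
its Brauer correspondent. Then $B$ contains a $p$-rational irreducible character
of height zero. If it contains only one, then $l(b)=1$.
\end{thmA}

We do not settle the case $p=3$; see Section~6.

\medskip

Both assertions would follow from the Alperin--McKay--Navarro conjecture
\cite{N04}, which predicts that $B$ and $b$ have equally many $p$-rational height
zero characters. This equality is known, for instance, for cyclic defect groups
\cite{N04}, for $p$-solvable groups \cite{Tu}, and for spin blocks of symmetric
groups \cite{BN}. The conjecture has recently been reduced to simple groups
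\cite{Ch}, but it is open. The theorem of Ruhstorfer and Schaeffer Fry \cite{RSF}
concerns Galois automorphisms of $p$-power order, and these do not detect
$p$-rationality when $p$ is odd. For abelian $D$, Theorem A can be deduced from
\cite{KM13} and the proof of the blockwise Alperin weight conjecture in
\cite{OAI}, as we explain in Section~6. Our proof does not depend on \cite{OAI}.
For arbitrary blocks we know of no earlier proof of either assertion.

\medskip

Theorem A depends on the classification of finite simple groups. In
Definition~\ref{adm} we introduce a condition on blocks of quasi-simple groups
that asks for just two suitable characters, rather than for a bijection.

\begin{thmB}
Let $p$ be odd. Suppose that every non-abelian simple group involved in $G$ is
admissible for $p$. Then the conclusions of Theorem A hold for every $p$-block
of $G$.
\end{thmB}

As is pointed out in \cite{NTV}, an invariant $p$-rational character of a normal
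subgroup may have no $p$-rational character above it, even when the quotient is
cyclic. The next result shows that basic sets avoid this difficulty. A
\emph{basic set} of a block $c$ is a subset of $\Irr(c)$ whose restrictions to
$p$-regular elements form a $\ZZ$-basis of $\ZZ\IBr(c)$.

\begin{thmC}
Let $p$ be odd, let $N\nor G$, and let $X$ be a $G$-stable basic set of a block of
$N$, consisting of $p$-rational characters. Then every $\theta\in X$ has a
$p$-rational extension to a central extension of $G_\theta$ by a cyclic
$p'$-group.
\end{thmC}

\section{Extending $p$-rational characters}

Our notation is that of \cite{Is} and \cite{N98}, and $p$ is always odd. Let
$\Omega$ be the group of complex roots of unity of $p'$-order, and let
$\KK=\mathbb Q(\Omega)$. The roots of unity in $\KK$ are the elements of
$\Omega$. Let $\sigma$ be the Galois automorphism that fixes $\Omega$ and raises
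$p$-power roots of unity to the $m$-th power, where $m$ is a primitive root
modulo $p^2$. A character is $p$-rational if and only if it is $\sigma$-fixed.
We write $\chi^0$ for the restriction of $\chi$ to $p$-regular elements. Thus
$(\chi^\sigma)^0=\chi^0$, and $\sigma$ stabilizes every block.

Let $\theta\in\Irr(N)$ be $p$-rational. By \cite[Corollary 10.13]{Is}, it is
afforded by a representation $\rho$ over $\KK$. If $a\in\Aut(N)$ fixes $\theta$,
then there is an invertible matrix $I_a$ over $\KK$, unique up to a scalar, that
intertwines $\rho$ and $\rho^a$. We call $\theta$ \emph{$a$-rational} if $I_a$
can be chosen of finite order. If a group $\cA$ acts on $N$, then a character
$\theta$ is \emph{good} (for $\cA$) if it is $p$-rational and $a$-rational for all
$a\in\cA_\theta$.

\begin{lem}\label{rat}
Let $\theta\in\Irr(N)$ be $p$-rational, and let $a\in\Aut(N)_\theta$.
\begin{enumerate}[\rm(a)]
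\item $\theta$ is $a$-rational if and only if it has a $p$-rational extension to
$N\rtimes\langle a\rangle$.
\item The elements $a$ for which this holds form a normal subgroup of
$\Aut(N)_\theta$. It contains $\Inn(N)$ and all $p$-elements, and the quotient
has exponent dividing $\theta(1)$.
\item Suppose that $a$ is an $\ell$-element for a prime $\ell\ne p$, and that
$\ell\nmid d_{\theta\varphi}$ for some $a$-invariant $\varphi\in\IBr(N)$. Then
$\theta$ is $a$-rational.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $I_a$ has finite order, then $I_a^{o(a)}$ is a scalar in the divisible
group $\Omega$. So we can rescale to get $I_a^{o(a)}=1$. Conversely, a
$p$-rational extension is afforded over $\KK$.

(b) Some power of $I_a$ is scalar, so $I_a$ has finite order if and only if
$\det I_a\in\Omega$. The set in question is therefore the kernel of the
homomorphism $a\mapsto\det I_a$ into $\KK^\times/\Omega(\KK^\times)^{\theta(1)}$.
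It clearly contains $\Inn(N)$, and it contains the $p$-elements by (a) and
\cite[Theorem 6.30]{Is}.

(c) Let $\tilde\theta$ and $\tilde\varphi$ be extensions to
$N\rtimes\langle a\rangle$. Write $\tilde\theta^\sigma=\lambda\tilde\theta$ with
$\lambda\in\Irr(\langle a\rangle)$. For $\beta\in\Irr(\langle a\rangle)$, let
$m_\beta$ be the multiplicity of $\beta\tilde\varphi$ in $\tilde\theta^0$. Since
$\lambda\tilde\theta^0=\tilde\theta^0$, we have $m_{\lambda\beta}=m_\beta$. Hence
$o(\lambda)$ divides $\sum m_\beta=d_{\theta\varphi}$, and so $\lambda=1$.
\end{proof}

\begin{lem}\label{basic}
Let $\cA$ act on $N$, and let $X$ be a basic set of a block $c$ of $N$ that is
stable under $\cA$ and $\sigma$. Then every member of $X$ is good. Also, every
$p$-subgroup $P$ of $\cA$ fixes a member of $X$ of height zero.
\end{lem}

\begin{proof}
Let $\theta\in X$. Since $\theta^\sigma\in X$ and $(\theta^\sigma)^0=\theta^0$, we
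have $\theta^\sigma=\theta$. Let $a\in\cA_\theta$ be an $\ell$-element, with
$\ell\ne p$. The function $f:\ZZ\IBr(c)\to\ZZ$ that gives the coefficient of
$\theta^0$ in our basis is $a$-invariant, and
$\sum_\varphi d_{\theta\varphi}f(\varphi)=1$. Non-trivial
$\langle a\rangle$-orbits contribute multiples of $\ell$ to this sum. So
Lemma~\ref{rat}(c) applies, and $\theta$ is good by Lemma~\ref{rat}(b).

Next, let $\xi=\sum_{\varphi\in\IBr(c)}(\Phi_\varphi(1)/|N|_p)\varphi$, a
$P$-invariant element of $\ZZ\IBr(c)$. By \cite[Theorem 3.28]{N98},
$\xi(1)_p=|N|_p/p^{d(c)}$. Express $\xi$ in terms of $X$. Characters of positive
height and non-trivial $P$-orbits contribute multiples of $p\,\xi(1)_p$ to
$\xi(1)$. The second assertion follows.
\end{proof}

\begin{lem}\label{prod}
Suppose that $\cA$ acts on $N_1\times\dots\times N_t$, permuting the factors. If
each $\theta_i\in\Irr(N_i)$ is good for the stabilizer of $N_i$, then
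$\theta_1\times\dots\times\theta_t$ is good for $\cA$.
\end{lem}

\begin{proof}
Let $a$ fix the product. We may assume that $a$ permutes the factors cyclically.
Let $V_i$ be a $\KK N_i$-module affording $\theta_i$, and choose isomorphisms
$V_i\to V_{i+1}$ (indices modulo $t$) that are compatible with $a$. Their composite
is an intertwiner for $a^t$ on $V_1$, and after rescaling one of them it has
finite order. The resulting intertwiner on $V_1\otimes\dots\otimes V_t$ has
finite order.
\end{proof}

Theorem C follows from Lemma~\ref{basic} and the next result.

\begin{thm}\label{ext}
Let $N\nor T$, and let $\theta\in\Irr(N)$ be $T$-invariant and good. Then there is
a central extension $\hat T$ of $T$ by a cyclic $p'$-group such that $N$ lifts
isomorphically to a normal subgroup of $\hat T$ and $\theta$ has a $p$-rational
extension $\hat\theta\in\Irr(\hat T)$.
\end{thm}

\begin{proof}
Choose intertwiners of finite order for the elements of a transversal of $N$ in
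$T$. They define a projective representation $\mathcal P$ of $T$ over $\KK$
extending $\rho$, as in \cite[Theorem 11.2]{Is}, with $\det\mathcal P(g)\in\Omega$
for all $g$. Taking determinants, we see that the values of its factor set
$\alpha$ are roots of unity. So they generate a finite subgroup $Z$ of $\Omega$.
Let $\hat T=T\times Z$, with multiplication $(g,z)(h,z')=(gh,zz'\alpha(g,h))$,
and let $\hat\theta$ be the character of $(g,z)\mapsto z\mathcal P(g)$.
\end{proof}

For the sporadic groups we shall use the following count.

\begin{lem}\label{trace}
Let $c$ be a block of $N$, and suppose that $\Inn(N)\le A\le\Aut(N)_c$ with
$|A:\Inn(N)|\le2$. Then $A$ has at least as many orbits on the good characters of
$c$ as on $\IBr(c)$.
\end{lem}

\begin{proof}
Let $t_0$ be the trace of the linear map induced by $\sigma$ on
$V_0=\mathbb C\Irr(c)$. It is the number of $p$-rational characters in $c$. By
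Brauer's second main theorem, $V_0=\bigoplus_uV_{0,u}$, where $u$ runs over the
classes of $p$-elements of $N$, and $V_{0,u}$ has as a basis the set $J_u$ of
irreducible Brauer characters of $C_N(u)$ in blocks inducing $c$. The map $\sigma$
permutes the summands. It stabilizes $V_{0,u}$ when $u^m=u^g$ for some $g\in N$,
and then it permutes $J_u$ as $g$ does. Thus $t_0=l(c)+s_0$, where $s_0\ge0$
counts the fixed points in the sets $J_u$ with $u\ne1$. This settles the case
$A=\Inn(N)$.

Now let $a\in A\setminus\Inn(N)$ be a $2$-element. Extend each $a$-invariant
$\theta\in\Irr(c)$ to $N\rtimes\langle a\rangle$ and restrict it to the coset $Na$.
These functions are a basis of the $c$-component $V_1$ of the space of $N$-class
functions on $Na$, and $\sigma$ acts monomially on them. Let $t_1$ be its trace.
An invariant $p$-rational $\theta$ contributes $1$ to $t_1$ if it is good.
Otherwise it contributes $-1$, because it is $a^2$-rational. Hence $t_0+t_1$ is
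twice the number of orbits of good characters.

On the other hand, $V_1=\bigoplus_uV_{1,u}$, where now $u$ runs over those classes
for which $u$ is centralized by some $a_u\in Na$. The space $V_{1,u}$ has a basis
obtained in the same way from the $a_u$-invariant members of $J_u$. Again $\sigma$
acts monomially, with roots of unity as coefficients, and it is trivial on
$V_{1,1}$. So $t_1=l_a+s_1$, where $l_a$ is the number of $a$-invariant members of
$\IBr(c)$ and $|s_1|\le s_0$. Therefore $t_0+t_1\ge l(c)+l_a$, which is twice the
number of orbits on $\IBr(c)$.
\end{proof}

\section{Blocks over a good character}

We write $n(B)$ for the number of $p$-rational height zero characters in a block
$B$, and $w(B)=l(b)$, where $b$ is the Brauer correspondent of $B$. Since
$w(B)\ge1$, the conclusion of Theorem A says that
\begin{equation}\label{goal}
n(B)\ge\min\{2,w(B)\}.
\end{equation}
From now on, modules are over an algebraically closed field of characteristic $p$.

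\begin{lem}\label{inv}
The numbers $n(B)$ and $w(B)$ are unchanged by the Fong--Reynolds correspondence,
by inflation from the quotient by a normal $p'$-subgroup, and by multiplication
with a linear character of $p'$-order.
\end{lem}

\begin{proof}
Each operation preserves heights and commutes with $\sigma$. The last two commute
with the Brauer correspondence. Let $B_T$ be a Fong--Reynolds correspondent of $B$
in $T\le G$, with defect group $D$ and Brauer correspondent $b_T$. The conjugates
of $e_{b_T}=\Br_D(e_{B_T})$ under a transversal of $N_T(D)$ in $N_G(D)$ are
orthogonal. Their sum is a central idempotent under $\Br_D(e_B)=e_b$, so it equals
$e_b$. Hence $b$ is a matrix algebra over $b_T$.
\end{proof}

Suppose that $N\nor G$ and that $B$ covers a $G$-invariant block $c$ of $N$. Let
$D$ be a defect group of $B$, so that $Q=D\cap N$ is one of $c$. Let
$\theta\in\Irr(c)$ be good and of height zero. Apply Theorem~\ref{ext} to
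$T=G_\theta$, and put $T^*=\hat T/N$. By the theorems of Gallagher and Clifford,
$\psi\mapsto(\hat\theta\psi)^G$ is a bijection onto $\Irr(G|\theta)$ from the set
of those $\psi\in\Irr(T^*)$ for which $\hat\theta\psi$ is a character of $T$. It
commutes with $\sigma$, and it raises defects by $d(c)$. If $\psi^0$ and $\psi'^0$
have a common constituent, then so do the reductions of their images. So each
block of $T^*$ in its domain is mapped into one block of $G$.

Let $\cB(\theta)$ be the set of blocks of $T^*$ of defect $d(B)-d(c)$ that are
mapped into $B$. The height zero characters of $B$ over $\theta$ are exactly the
images of the height zero characters of these blocks. Hence
\begin{equation}\label{lower}
n(B)\ge\sum_\theta\sum_{B^*\in\cB(\theta)}n(B^*),
\end{equation}
where $\theta$ runs over any set of pairwise non-conjugate good characters of
height zero in $c$.

If $c$ is nilpotent, then by \cite{BP} its height zero characters are the
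$\theta_0*\lambda$ with $\lambda\in\Irr(Q/Q')$, and all of them lift its unique
irreducible Brauer character. Since
$(\theta_0*\lambda)^\sigma=\theta_0^\sigma*\lambda^m$ and $p\nmid m-1$, exactly one
of them is $p$-rational. This one is $G$-invariant, and it is good by
Lemma~\ref{basic}.

\begin{thm}\label{cliff}
With this notation, the following hold.
\begin{enumerate}[\rm(a)]
\item If $\theta$ is $D$-invariant, then $\cB(\theta)$ is not empty.
\item If $c$ is nilpotent and $\theta$ is its $p$-rational height zero character,
then $w(B)\le\sum_{B^*\in\cB(\theta)}w(B^*)$.
\item Suppose that $l(c)=w(c)$, that all simple $c$-modules have trivial source and
$p'$-dimension, and that a $G$-stable set $X$ of $p$-rational characters lifts
$\IBr(c)$ bijectively. Then $w(B)\le\sum_\theta\sum_{B^*\in\cB(\theta)}w(B^*)$,
where $\theta$ runs over representatives of the $G$-orbits on $X$.
\end{enumerate}
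\end{thm}

\begin{proof}
(a) By \cite[Theorem 6.30]{Is}, $\theta$ extends to $DN$. A height zero character
of $c$ that extends to $DN$ lies under a height zero character of $B$, by a theorem
of Murai \cite[Theorem 4.4]{Mu}.

\smallskip
(b) By Lemma~\ref{inv} we may replace $G$ by $\hat T$. Write $\bar G=G/N$, and let
$\hat S$ be a module affording $\hat\theta^0$. All that we shall use is that
$\hat S$ extends the simple module of $c$.

Let $H=NN_G(D)$ and $B_1=b^H$. Then $B_1$ covers $c$, it has defect group $D$, and
$B_1^G=B$. Since $D$ is a defect group of the unique block of $DN$ covering $c$,
the Frattini argument gives $\bar H=N_{\bar G}(\bar D)$.

By K\"ulshammer and Puig \cite[1.12, 1.20]{KP}, $B_1$ is basic Morita equivalent to
a block of a central $p'$-extension of a group $L$, where $Q\nor L$ and
$L/Q\cong\bar H$. Here $D$ corresponds to the preimage of $\bar D$, so this block
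has a normal defect group. A basic Morita equivalence induces one between the
Brauer correspondents \cite{PZ}. Hence $l(B_1)=l(b)$.

The simple $B_1$-modules have the form $\hat S\otimes U$, with $U$ a simple
$\bar H$-module \cite[Corollary 8.20]{N98}. Let $\mathcal K$ be a class of $G$. For
$y\in\mathcal K$, the sum of the elements of $\mathcal K\cap yN$ centralizes $N$.
So it acts on $\hat S$ as a scalar $s_{\mathcal K}$, which is independent of $y$.
Writing $\lambda$ for central characters and identifying sets with their sums, we get
\begin{equation}\label{central}
\lambda_{\hat S\otimes U}(\mathcal K\cap H)
=s_{\mathcal K}\,\lambda_U(\bar{\mathcal K}\cap\bar H).
\end{equation}
The same formula holds with $H$ in place of $G$, and with $G$ in place of $H$.

The first of these variants shows that the modules $U$ that occur are all the
simple modules of certain blocks $\beta$ of $\bar H$. Thus $l(b)=\sum l(\beta)$.
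A defect group of $\beta$ contains the normal $p$-subgroup $\bar D$. It is no
larger, because $|H:D|_p$ divides $\dim(\hat S\otimes U)$, and so
$|\bar H:\bar D|_p$ divides $\dim U$ for all simple $U$ in $\beta$. By the first
main theorem, the blocks $\beta^{\bar G}$ are distinct, they have defect group
$\bar D$, and $w(\beta^{\bar G})=l(\beta)$. Finally, let $U'$ be a simple module in
$\beta^{\bar G}$. By \eqref{central} and its second variant, $\hat S\otimes U'$
lies in $B_1^G=B$. Hence $\beta^{\bar G}\in\cB(\theta)$.

\smallskip
(c) The members of $X$ are good by Lemma~\ref{basic}, and $Q$ is a Sylow subgroup
of $N$. Put $H=N_G(Q)$, $M=N_N(Q)$ and $B'=b^H$. Then $G=NH$, $w(B')=w(B)$, and
$B'$ covers the Brauer correspondent $c'$ of $c$. If $S$ is a simple $c$-module,
then the Brauer construction $S(Q)$ is its Green correspondent, and it is simple
because $M/Q$ is a $p'$-group. As $l(c)=l(c')$, the map $S\mapsto S(Q)$ is an
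$H$-equivariant bijection onto the simple $c'$-modules.

Let $S$ and $\hat S$ afford $\theta^0$ and $\hat\theta^0$, where $\theta\in X$.
Then $\hat S(Q)$ extends $S(Q)$ to $N_{\hat T}(Q)$, and $N_{\hat T}(Q)/M=T^*$. Apply
(b) to $Q\nor H$. To each resulting block of $H/Q$, apply Lemma~\ref{inv} and then
(b), with the normal $p'$-subgroup $M/Q$ and the module $\hat S(Q)$. This gives
$w(B')\le\sum_\theta\sum w(B^*)$, where $B^*$ runs over the blocks of $T^*$ of
defect $d(B)-d(c)$ such that $(\hat S(Q)\otimes U)^H$ lies in $B'$ for the simple
modules $U$ of $B^*$. But $(\hat S(Q)\otimes U)^H=V(Q)$ for the simple module
$V=(\hat S\otimes U)^G$, and $e_B$ acts on $V(Q)$ as $\Br_Q(e_B)$ does. So $V$ lies
in $B$, and $B^*\in\cB(\theta)$.
\end{proof}

\section{Proof of the main results}

Let $K$ be a quasi-simple group with cyclic centre of $p'$-order. Let $c$ be a block
of $K$ over a faithful character of $Z(K)$, and put $A=\Aut(K)_c$. An
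\emph{envelope} of $c$ is a finite group $\tilde K$ such that $K\nor\tilde K$ and
$\tilde K/K$ is an abelian $p'$-group, together with an action of $A$ on $\tilde K$
that extends its action on $K$. We require that, for $x\in K$, the inner
automorphism defined by $x$ acts on $\tilde K$ as conjugation by $x$.

Given an envelope, let $\mu$ be the group of $|\tilde K:K|$-th roots of unity, and
let $\iota$ be its natural character. Let $\cA$ be the group of automorphisms of
$\mu\times\tilde K$ generated by $A$, the inner automorphisms, and the maps
$(z,x)\mapsto(z\delta(x),x)$ for $\delta\in\Irr(\tilde K/K)$. We identify
$\theta\in\Irr(\tilde K)$ with $\iota\times\theta$. Then the last maps act on
$\Irr(\tilde K)$ as multiplication by linear characters. For the trivial envelope
$\tilde K=K$ we have $\cA=A$.

\begin{defn}\label{adm}
The block $c$ is \emph{admissible} if it has an envelope in which every block
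$\tilde c$ covering $c$ satisfies (I) or (II) below, or if it satisfies (III).
\begin{enumerate}[(I)]
\item $\tilde c$ is nilpotent.
\item $\cA_{\tilde c}$ has at least two orbits of $p'$-length on the good height
zero characters of $\tilde c$.
\item $l(c)=w(c)$, all simple $c$-modules have trivial source and $p'$-dimension,
and an $A$-stable set of $p$-rational characters lifts $\IBr(c)$ bijectively.
\end{enumerate}
A simple group $S$ is \emph{admissible} for $p$ if all such blocks $c$ with
$K/Z(K)\cong S$ are admissible.
\end{defn}

Theorem A is a consequence of Theorem B and the following result, whose proof
occupies Section~5.

\begin{thm}\label{simple}
Every non-abelian finite simple group is admissible for every prime $p\ge5$.
\end{thm}

The construction in Step 3 below is a group-theoretic form of the duality of Cohen
and Montgomery \cite{CM}. Blocks covered by nilpotent blocks were studied by Puig
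\cite{Pu}.

\begin{proof}[Proof of Theorem B]
Let $\nu(G)$ be the product of the orders of the non-abelian composition factors of
$G$. It does not increase on passing to subgroups, quotients or central extensions.
We prove \eqref{goal} by induction on $(\nu(G),|G:Z(G)|,|G|)$, ordered
lexicographically. All groups that appear will inherit the hypothesis. By
\eqref{lower}, we are done whenever Theorem~\ref{cliff}(b) or (c) applies and the
groups $T^*$ precede $G$.

\smallskip
{\sl Step 1. We may assume that every block of a normal subgroup covered by $B$ is
$G$-invariant.}

Otherwise we pass to its stabilizer by Lemma~\ref{inv}.

\smallskip
{\sl Step 2. We may assume that $F(G)=Z(G)$ is a cyclic $p'$-group, and that $B$
lies over a faithful character of it.}

If $O_p(G)>1$, apply Theorem~\ref{cliff}(b) with $N=O_p(G)$, $\theta=1_N$ and
$T^*=G/N$. So let $O_p(G)=1$. If $N=O_{p'}(G)>Z(G)$, then the same result applies,
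and $|T^*:Z(T^*)|\le|G:N|<|G:Z(G)|$. Finally, by Lemma~\ref{inv} we may factor out
the kernel of the character of $Z(G)$ under $B$.

\smallskip
If $G=Z(G)$, there is nothing to prove. So let $K=K_1,\dots,K_t$ be the conjugates
of a component of $G$, and note that $Z(K)\le Z(G)$. Let
$N_0=K_1\times\dots\times K_t$, and let $\pi:N_0\to N=K_1\cdots K_t$ be the natural
map. The block of $N$ covered by $B$ inflates to a block
$c_1\times\dots\times c_t$ of $N_0$, and $c=c_1$ is admissible. If it satisfies
(III), then Theorem~\ref{cliff}(c) applies to $N$, and $\nu(T^*)<\nu(G)$. So we may
fix an envelope $\tilde K$ as in Definition~\ref{adm}.

\smallskip
{\sl Step 3. There is a block $B^+$ of a group $G^+$ with $n(B^+)=n(B)$,
$w(B^+)=w(B)$ and $\nu(G^+)=\nu(G)$, with the following properties. The group $G^+$
acts on $\prod_i(\mu\times\tilde K_i)$, where $\tilde K_i\cong\tilde K$. It permutes
the factors, and the stabilizer of a factor acts on it through $\cA$. A quotient
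$N^+$ of this product by a central $p'$-subgroup is normal in $G^+$, and $B^+$
covers a block $\prod_i\tilde c_i$ of $N^+$ with $\tilde c_i$ covering $c_i$.}

The group $N_G(K)$ acts on $\tilde K$ through $A$. Inducing this action, we get an
action of $G$ on $\tilde N=\tilde K_1\times\dots\times\tilde K_t$ that extends its
action on $N_0$. The elements $x^{-1}\pi(x)$ with $x\in N_0$ centralize $\tilde N$
and form a normal subgroup $J$ of $\tilde N\rtimes G$. Since $J\cap G=1$, we may view
$G$ as a subgroup of $\tilde G=(\tilde N\rtimes G)/J$. In $\tilde G$, the image of
$N_0$ is $N$.

Let $Y_i$ be the group of functions $\tilde K_i\to\mu$ of the form
$x\mapsto z\delta(x)$, with $z\in\mu$ and $\delta\in\Irr(\tilde K_i/K_i)$. On the
abelian $p'$-group $Y=\prod Y_i$, let $\tilde N$ act by translation and $G$ by
transport of structure. Then $J$ acts trivially, and we set $G^+=Y\rtimes\tilde G$.

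The linear character $\eta:(y_i)\mapsto\prod y_i(1)$ of $Y$ is $G$-invariant, and its
stabilizer in $\tilde N$ is $N_0$. So its stabilizer in $G^+$ is $Y\rtimes G$. Let
$\hat\eta$ be its extension to this group that is trivial on $G$. Then
$\chi\mapsto(\hat\eta\chi)^{G^+}$ maps $B$ onto a block $B^+$, and by
Lemma~\ref{inv} it preserves $n$ and $w$.

The constant functions form a subgroup $\mu^t$ of $Y$ that contains $[Y,\tilde N]$.
Hence the image $N^+$ of $\mu^t\times\tilde N$ is normal in $G^+$. An element of $Y$
acts on $\mu\times\tilde K_i$ by a map $(z,x)\mapsto(z\delta(x),x)$. Finally,
$(\hat\eta\chi)^{G^+}$ lies over $\iota\times\dots\times\iota$ and over the
constituents of $\chi_N$. This gives the last assertion.

\smallskip
{\sl Step 4. Conclusion.}

By Lemma~\ref{inv}, we may replace $G^+$ by the stabilizer of $\prod\tilde c_i$, and
$B^+$ by its Fong--Reynolds correspondent. Now $\nu(G^+)\le\nu(G)$. Let $L\nor G^+$
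be the image of the product of the factors in the orbit of $\mu\times\tilde K_1$, and
let $c_L$ be its block under $B^+$. Every group $T^*$ attached to a character of $L$
has $\nu(T^*)<\nu(G)$, so its blocks satisfy \eqref{goal}.

If $\tilde c_1$ is nilpotent, then so is $c_L$, and we are done by
Theorem~\ref{cliff}(b). Otherwise take two orbits as in (II), transport each of them
to the other factors of $L$ by elements of $G^+$, and form products. We obtain two
disjoint $G^+$-stable sets of height zero characters of $c_L$. Both sets have
$p'$-cardinality, and their members are good by Lemma~\ref{prod}. A defect group of
$B^+$ fixes a member of each. By Theorem~\ref{cliff}(a), \eqref{lower} and induction,
$n(B^+)\ge2$.
\end{proof}

\section{Simple groups}

In this section $p\ge5$, and $K$, $c$ and $A$ are as in Section~4. We use the trivial
envelope unless another one is specified. The way we choose two height zero
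characters follows Malle and Navarro \cite{MN} and Gramain \cite{Gr}. Equivariant
Jordan decomposition is used for a similar purpose in \cite{MNST}.

\begin{lem}\label{alt}
If $K=\AAA_n$ or $2.\AAA_n$ with $n\ge7$, then $c$ is admissible.
\end{lem}

\begin{proof}
We use the description of blocks and heights in \cite{Ol}. Blocks of defect zero
satisfy (I), so let $c$ have weight $v\ge1$.

If $K=\AAA_n$, take a block of $\SSS_n$ covering $c$. It contains $p$ partitions
whose $p$-quotient has $(v)$ as a component, and these label height zero characters.
At most one of them is self-conjugate. So at least $(p-1)/2\ge2$ height zero
characters of $c$ have rational extensions to $\SSS_n$, and (II) holds.

If $K=2.\AAA_n$, take the $(p-1)/2$ bar partitions belonging to $c$ whose bar
quotient has $(v)$ as a component other than the zeroth. They label distinct
$A$-orbits, of length at most $2$, of height zero characters. None of their parts is
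divisible by $p$. By Schur's formulas (see \cite[Section~2]{BN}), the characters of
$2.\AAA_n$ and $2.\SSS_n$ that they label are $p$-rational. Again (II) holds.
\end{proof}

Now let $K=G/Z_0$, where $G=\bG^F$ is quasi-simple, $\bG$ is simple and simply
connected in characteristic $r$, $F$ is a Steinberg map, and $Z_0\le Z(G)$. Let $E$
be the group of graph and field automorphisms defined with respect to a maximally
split torus $\bT$. We refer to \cite{CE,GM} for the character theory of these groups.

\begin{thm}\label{defi}
If $r=p$, then $c$ is admissible.
\end{thm}

\begin{proof}
We may assume that $c$ has positive defect. Then it contains all characters of
$p'$-degree over some $\zeta\in\Irr(Z(G))$ \cite[\S8.5]{Hu}. Let $U$ be the standard
Sylow $p$-subgroup, so that $N_G(U)=U\rtimes T$ with $T=\bT^F$.

By \cite{Ru,Jo}, the inductive McKay--Navarro condition of \cite{NSV} holds for $G$
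and $p$. It provides a bijection $\Irr_{p'}(G)\to\Irr_{p'}(N_G(U))$ that preserves
characters of $Z(G)$ and commutes with $\sigma$ and with $\Aut(G)_U$. Moreover,
suppose that $\chi$ is fixed by $\sigma$ and by $a\in\Aut(G)_U$. Then the extensions
of $\chi$ to $G\rtimes\langle a\rangle$ correspond $\sigma$-equivariantly to those of
its image to $N_G(U)\rtimes\langle a\rangle$ \cite[Section~1]{NSV}. Hence the linear
characters in $\Irr(T|\zeta)$ correspond to good height zero characters of $c$. The
group $\Aut(G)_U$ acts on $\Irr(T)$ through $E$. So it suffices to find two
$E_\zeta$-orbits of $p'$-length on $\Irr(T|\zeta)$.

A Sylow $p$-subgroup $P$ of $E_\zeta$ consists of field automorphisms and is central
in $E$. The group $C_T(P)$ is the corresponding torus over a subfield, of order $p^f$
say. Let $n$ be the rank of $\bG$. By coprime action, the number of $P$-fixed
characters in $\Irr(T|\zeta)$ is at least
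\[
|C_T(P)|/|Z(G)|\ge(p^f-1)^n/(n+1)\ge4^nf/(n+1).
\]
This exceeds $|E:P|$, which is $f$ if $n=1$, at most $6f$ if $n=4$, and at most $2f$
otherwise. So these characters fall into at least two $E_\zeta$-orbits.
\end{proof}

From here on $r\ne p$. If $F$ defines an $\mathbb F_q$-structure, then $e$ denotes the
order of $q$ modulo $p$. For the Suzuki and Ree groups we use the corresponding
modification of $e$-Harish-Chandra theory \cite{BMM}.

\begin{lem}\label{unip}
Let $\bH$ be a simple algebraic group with a Steinberg map $F$, and let $\mathcal S$
be a unipotent $e$-Harish-Chandra series of $\bH^F$ that is not a single $e$-cuspidal
character. Then the members of $\mathcal S$ of largest defect are not all conjugate
under automorphisms. If $F$ is a Frobenius map and $e\le2$, they do not all have the
same degree.
\end{lem}

\begin{proof}
By \cite[Theorem 3.2]{BMM}, $\mathcal S=\{\psi_\phi\mid\phi\in\Irr(W)\}$ for a
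non-trivial complex reflection group $W$. Let $\omega\in\ZZ_p$ be the primitive $e$-th
root of unity congruent to $q$. After removing a common power of $\Phi_e$, the degree
polynomial of $\psi_\phi$ takes the value $\pm\kappa\phi(1)$ at $\omega$, where
$\kappa\ne0$ does not depend on $\phi$ \cite[Theorem 5.24]{BMM}. For $d\ne e$, the
numbers $\Phi_d(q)$ and $\Phi_d(\omega)$ have the same $p$-adic valuation. So
$\psi_\phi(1)_p/\phi(1)_p$ is constant, and the linear $\phi$ give characters of
largest defect. (For the Suzuki and Ree groups the Sylow $p$-subgroups are abelian,
and all members of $\mathcal S$ have the same defect.)

If $e=1$, then the degrees attached to the trivial and sign characters of $W$ differ by
a factor which is a non-trivial power of $q$. The case $e=2$ follows on replacing $q$
by $-q$.

For the first assertion, note that $W$ has at least two linear characters. So we are
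done if $\mathcal S$ contains the trivial character, or if all its members are
invariant. By \cite[Theorem 2.5]{Ma}, only untwisted types $D_n$, $B_2$, $G_2$ and
$F_4$ remain, and outside type $D_4$ the orbits have length at most $2$. We use the
lists in \cite[\S3]{BMM}. In types $D_4$, $B_2$ and $G_2$, the series $\mathcal S$
contains the trivial character. In type $F_4$, the group $W$ has at least four linear
characters. In type $D_n$, it is $G(2j,1,v)$ or $G(2j,2,v)$, where $v$ is the weight.
This has more than two linear characters unless $W=G(2,2,v)$ or $v=1$. In the first
case $\mathcal S$ contains the trivial character. In the second the symbols are
non-degenerate, so the characters are invariant.
\end{proof}

The only bad prime that we meet is $p=5$ in type $E_8$.

\begin{lem}\label{E8}
Let $G=E_8(q)$ and $p=5$. Let $c$ be a non-principal block in $\cE_5(G,s)$, where $s$
is a semisimple $5'$-element. Then $X=\Irr(c)\cap\cE(G,s)$ is a basic set of $c$.
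\end{lem}

\begin{proof}
Let $g$ be a semisimple element of $\bG\cong\bG^*$ of order divisible by $5$, with
centralizer $\bC$. Call $g$ \emph{special} if $\bC$ has type $A_4A_4$. In that case
$g$ has order $5$, and $\bC^F$ has type $A_4(q)^2$, ${}^2A_4(q)^2$ or ${}^2A_4(q^2)$
according as $e=1$, $2$ or $4$. So its only unipotent block is the principal one. If
$g$ is not special, then $Z(\bC)/Z^\circ(\bC)$ is a $5'$-group. Hence $g_5$ is central
in the proper Levi subgroup $C_\bG(Z^\circ(\bC))$, which contains $\bC$.

Let $\chi\in\Irr(c)\cap\cE(G,st)$, where $t\ne1$ is a $5$-element centralizing $s$.
The series of a special element lies in the principal block \cite[Th\'eor\`eme B]{En},
so $st$ is not special. Therefore $\chi=\pm R_\bM^\bG(\hat t\chi')$ for a Levi subgroup
$\bM$, a linear character $\hat t$ of $5$-power order, and some $\chi'\in\cE(\bM^F,s)$.
Thus $\chi^0=\pm R_\bM^\bG(\chi')^0$. Taking $c$-components, we see that the
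restrictions of the members of $X$ span $\ZZ\IBr(c)$.

Now suppose that $f\in\mathbb CX$ and $f^0=0$. Lusztig restriction commutes with the
generalized decomposition maps $d^x$ \cite[Theorem 21.4]{CE}. If $\bM$ is a proper
Levi subgroup, then ${}^*R_\bM^\bG f$ lies in the span of $\cE(\bM^F,5')$ and vanishes
on $5$-regular elements. Since $5$ is good for $\bM$, it is zero
\cite[Theorem 5.1]{GH}. If $x\ne1$ is a $5$-element that is not special, then its
centralizer is a proper Levi subgroup, and so $d^xf=0$.

Let $x$ be special, with centralizer $\bC$. Taking for $\bM$ the maximal tori of $\bC$,
we see that $d^xf$ is orthogonal to all Deligne--Lusztig characters of $\bC^F$. By
Brauer's second and third main theorems, $d^xf$ lies in non-principal blocks. So it is
a combination of characters in series $\cE(\bC^F,y)$ with $y$ not a $5$-element. Now
$\bC^*$ is the quotient of $\mathrm{SL}_5\times\mathrm{SL}_5$ by a central subgroup of
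order $5$ lying in neither factor. If an element has disconnected centralizer, then
both of its components have all fifth roots of unity as eigenvalues, so it is a
$5$-element. Hence the centralizers of our elements $y$ are connected, of type $A$.
It follows that $d^xf$ is uniform, and therefore zero. Thus $f=0$.
\end{proof}

\begin{thm}\label{cross}
If $r\ne p$, then $c$ is admissible.
\end{thm}

\begin{proof}
The principal $5$-block of $E_8(q)$ contains the Steinberg character (see the proof of
\cite[Theorem 5.4]{NTV}). This character extends rationally to $\Aut(G)$, since it is
afforded by the homology of the building. Together with $1_G$, it gives (II). We exclude
this block from now on.

\smallskip
(i) Let $\tilde\bG=(\bG\times\bT)/Z(\bG)$, or $\tilde\bG=\bG$ if $Z(\bG)=1$. This group
has connected centre. Put $\tilde G=\tilde\bG^F$. Then
$\Aut(G)=(\tilde G/Z(\tilde G))\rtimes E$ acts on $\tilde G$. Let $G_1/G$ be the Hall
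$p'$-subgroup of the abelian group $\tilde G/G$. Then $\tilde K=G_1/Z_0$ is an envelope
of $c$. The generators of $\cA$ lift naturally to $\mu\times\tilde G$, and we also write
$\cA$ for the group generated by these lifts.

Let $\tilde c$ cover $c$. It is dominated by a unique block of $G_1$, and that block is
covered by a unique block $\tilde B$ of $\tilde G$. By \cite[Theorem 9.12]{CE},
$\Irr(\tilde B)\subseteq\cE_p(\tilde G,s)$ for a semisimple $p'$-element $s$. The set
$X=\Irr(\tilde B)\cap\cE(\tilde G,s)$ is stable under $\sigma$ and $\cA_{\tilde c}$. It is
a basic set by \cite[Theorem 5.1]{GH} and Lemma~\ref{E8}, so its members are good.

Multiplication by a non-trivial character of $\tilde G/G_1$ moves every $\chi\in X$ out
of $\cE(\tilde G,p')$. So the members of $X$ have distinct irreducible restrictions to
$G_1$. They are trivial on $Z_0$. Restriction thus embeds $X$ equivariantly in
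$\Irr(\tilde c)$, preserving heights and goodness. Also, if $\tilde B$ is nilpotent then
so is $\tilde c$, since $\tilde G/G_1$ is a $p$-group and $Z_0$ is central. Let $P$ be a
Sylow $p$-subgroup of $\cA_{\tilde c}$. It is enough to show that $\tilde B$ is
nilpotent, or that $X$ contains two $P$-fixed characters of height zero that are not
$\cA_{\tilde c}$-conjugate.

\smallskip
(ii) Let $\bC=C_{\tilde\bG^*}(s)$, a connected group. Write $\chi_\psi\in\cE(\tilde G,s)$
for the Jordan correspondent of a unipotent character $\psi$ of $\bC^F$. We need two
facts.
\begin{enumerate}
\item[(J1)] Jordan decomposition commutes with $E$ and with multiplication by linear
characters (\cite[Theorem 3.1]{CS}, \cite[Theorem 7.1]{DM}). So $\cA_{\tilde c}$ acts on
the labels $\psi$ through bijective endomorphisms of $\bC$ that commute with $F$.
\item[(J2)] If $\psi$ and $\psi'$ lie in the same $e$-Harish-Chandra series, then the
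block of $\chi_\psi$ contains $\chi_{\psi'}$ \cite[Corollary 2]{KM23}. There is one
proviso. If $G=E_8(q)$ and $e=2$, it may contain instead the \emph{twin} of
$\chi_{\psi'}$, which is the only other character with the same multiplicities in the
Deligne--Lusztig characters. (See also \cite[Theorem 4.7.5]{GM} and
\cite[Theorem A]{KM15}.)
\end{enumerate}
Both facts also hold for the Suzuki and Ree groups, where $\bC$ is a Levi subgroup or has
type $A$. In the first case, Jordan decomposition is given by Lusztig induction, which
respects blocks \cite[Th\'eor\`eme 2.3]{Br}, and each unipotent series lies in one block
\cite{BMM}. In the second case all the characters involved are uniform, which gives
(J1). For characters of tori of $p'$-order, the inner product of
$R_{\mathbf S}(\lambda)$ and $R_{\mathbf S'}(\lambda')$ over the $p$-regular elements is
$|\mathbf S^F|_p^{-1}$ times the ordinary one. So Jordan decomposition preserves these
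partial inner products, which gives (J2).

\smallskip
(iii) By Lemma~\ref{basic} there is a $P$-fixed $\chi_\psi\in X$ of height zero. Suppose
first that $\psi$ is $e$-cuspidal. Then $\psi(1)_p=|\bC^F:Z^\circ(\bC)^F|_p$, by
\cite[Proposition 4.3]{CE94}, or by \cite{En} if $\bC$ has type $E_8$ and $p=5$. Let
$\bM$ be dual to the Levi subgroup $C_{\tilde\bG^*}(Z^\circ(\bC))$, which contains $\bC$.
The character of $\bM^F$ labelled by $(s,\psi)$ has central defect, so all characters in
its block have the same degree. By \cite[Th\'eor\`eme 2.3]{Br}, Lusztig induction maps
this block onto $\tilde B$, up to sign. Hence all characters of $\tilde B$ have the same
degree, and such a block is nilpotent \cite{OT}.

\smallskip
(iv) Otherwise write $\psi=\prod\psi_i$ according to the $F$-simple factors of
$[\bC,\bC]$, where $\psi_1$ is not $e$-cuspidal. By Lemma~\ref{unip}, the series of
$\psi_1$ contains a character $\psi_1'$ of largest defect that is not conjugate to
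$\psi_1$ under automorphisms. If $G=E_8(q)$ and $e=2$, we choose it with
$\psi_1'(1)\ne\psi_1(1)$.

By (J1), $P$ permutes the factors. The stabilizer in $P$ of a factor fixes its unipotent
characters, by \cite[Theorem 2.5]{Ma} and because $p\ge5$. So we can replace $\psi_1$ by
$\psi_1'$, and transport this change along the $P$-orbit of the first factor, to obtain a
$P$-fixed character $\psi'$. By (J2), $X$ contains $\chi_{\psi'}$ or its twin, and either
one is $P$-fixed. Its defect is at least that of $\chi_\psi$, so it has height zero. It is
not conjugate to $\chi_\psi$. Indeed, if $G=E_8(q)$ and $e=2$ then the degrees differ. In
the other cases, the number of components of the label that are conjugate to $\psi_1$ has
dropped.
\end{proof}

What remains is a finite list of groups, for which we rely on the known character tables.

\begin{lem}\label{spor}
Suppose that $K/Z(K)$ is sporadic or ${}^2F_4(2)'$, or that $K$ is not covered by the
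results above and $K/Z(K)$ is one of $\AAA_6$, $\AAA_7$, $L_3(4)$, $U_4(3)$, $U_6(2)$,
$S_6(2)$, $O_7(3)$, $O_8^+(2)$, $G_2(3)$, $G_2(4)$, $F_4(2)$, ${}^2E_6(2)$, ${}^2B_2(8)$.
Then $c$ is admissible.
\end{lem}

\begin{proof}
Recall that $A$ centralizes $Z(K)$. We use the following facts from \cite{At,CT}; see also
\cite{No}.
\begin{enumerate}[(a)]
\item $|A:\Inn(K)|\le2$ unless $K=2.L_3(4)$. If this index is $2$, then there is a group
$K.2$ inducing $A$ on $K$, unless $K=6.\AAA_6$.
\item If the defect groups of $c$ are not cyclic, then either $d(c)=2$ and $l(c)\ge3$, or
$(K,p)$ appears in Table~1 and $c$ is the only block of maximal defect over its character
of $Z(K)$.
\end{enumerate}

\begin{table}[ht]
\caption{Non-abelian Sylow $p$-subgroups}
\begin{tabular}{ccl|ccl}
$K$&$p$&degrees&$K$&$p$&degrees\\\hline
$HS$&5&1, 77&$2.HS$&5&176, 2304\\
$McL$&5&1, 231&$3.McL$&5&126, 792\\
$Ru$&5&1, 406&$2.Ru$&5&28, 3276\\
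$Co_1$&5&1, 276&$2.Co_1$&5&24, 2024\\
$B$&5&1, 4371&$2.B$&5&96256, 8844386304\\
$Co_2$, $Co_3$&5&1, 23&$HN$&5&1, 16929\\
$Ly$&5&1, 45694&$Th$&5&1, 248\\
$O'N$&7&1, 32395&$3.O'N$&7&342, 5643\\
$Fi_{24}'$&7&1, 8671&$3.Fi_{24}'$&7&783, 64584\\
$He$&7&1, 1275&$J_4$&11&1, 1333\\
$M$&5, 7, 13&1, 196883&&&
\end{tabular}
\end{table}

In the last case of (b), $c$ contains $p$-rational characters of the two $p'$-degrees shown
in the table. They are good by Lemma~\ref{rat}(b) if $A=\Inn(K)$ or if their degrees are
odd. This leaves $2.HS$, where they are not $A$-invariant and hence are good as well. So
(II) holds.

In all other cases every character of $c$ has height zero, and we may assume that $d(c)>0$.
If $K=2.L_3(4)$, then $p=5$ or $7$. The non-exceptional characters of $c$ form a basic set
that is stable under $A$ and $\sigma$, and it includes the unique characters of degrees $36$
and $64$. So (II) holds by Lemma~\ref{basic}.

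If $K=6.\AAA_6$, then $p=5$ and $l(c)=w(c)=2$. The two non-exceptional characters have degree
$6$, are $5$-rational, and lift $\IBr(c)$. The Green correspondent of a simple $c$-module is a
non-projective uniserial module with one-dimensional composition factors. Its dimension is at
most $4$ and congruent to $6$ modulo $5$, so it is $1$. Hence (III) holds.

Otherwise Lemma~\ref{trace} gives (II), unless $A$ is transitive on $\IBr(c)$. In that case
$l(c)\le2$, and the defect groups are cyclic by (b). If $l(c)=1$, then $c$ is nilpotent. If
$l(c)=2$, take the envelope $K.2$, on which $A\cong K.2/Z(K)$ acts by conjugation. The block
covering $c$ has cyclic defect groups and one simple module, so it is nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{simple}]
We regard $\AAA_5$, $\AAA_6$, $L_3(2)$, $L_4(2)$ and $U_4(2)$ as $L_2(5)$, $L_2(9)$, $L_2(7)$,
$\AAA_8$ and $S_4(3)$, respectively. By the classification of the finite simple groups and
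their Schur multipliers, every $K$ is then covered by Lemma~\ref{alt}, Theorem~\ref{defi},
Theorem~\ref{cross} or Lemma~\ref{spor}.
\end{proof}

\section{The prime 3 and final remarks}

The converse of the second assertion of Theorem A fails for every odd $p$; an example for
$p=3$ is given in \cite{NTV}. Let the Heisenberg group $H$ of order $(p-1)^3$ over
$\ZZ/(p-1)$ act diagonally on $V=\mathbb F_p^2$ through $H/Z(H)\cong(\mathbb F_p^\times)^2$.
The block of $V\rtimes H$ over a faithful character of $Z(H)$ has normal abelian defect group
and one simple module. It contains a $p$-rational character of $H$, and a second $p$-rational
character that is induced from $V\times Z(H)$.

\medskip

If $p$ is odd and $D$ is abelian, then all characters of $B$ have height zero \cite{KM13}. So
$n(B)\ge l(B)$ by Lemma~\ref{trace}, and the blockwise Alperin weight conjecture \cite{OAI}
gives $n(B)\ge l(b)$. The Alperin--McKay--Navarro conjecture predicts this inequality for all
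blocks, but the trace argument does not see heights.

\medskip

For $p=3$ and non-abelian defect groups, Conjecture B of \cite{NTV} remains open in general.
Theorem B is valid for this prime, but we expect that Definition~\ref{adm} would have to be
widened. For example, the principal $3$-block of $L_2(27)$ is not nilpotent, and yet its only
$3$-rational character fixed by the field automorphisms is the trivial one. One would also need
a substitute for basic sets in the exceptional groups, and an analysis of the $3$-blocks of the
groups in Lemma~\ref{spor}.

\end{document}
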